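\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tM}{\tilde{M}}
\def\eproof{\hfill\rule{2.5mm}{2.5mm}\medskip}

\title{Hyperbolic volume, orthospectra and the entropy of a ball packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bridgeman--Kahn identity, which expresses the volume of a compact hyperbolic $n$-manifold with totally geodesic boundary as the sum of a continuous decreasing function $F_n$ over its orthospectrum. Each boundary point determines a packing of the Euclidean unit ball, and the volume is a multiple of the integral over the boundary of the entropy of this packing. This gives $F_n$, in every dimension, as a single elementary integral from which its properties can be read off. The lower bound for volume in terms of boundary area follows in a few lines.
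\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact hyperbolic $n$-manifold, $n\geq 2$, whose boundary is non-empty and totally geodesic. A geodesic arc in $M$ that meets $\partial M$ at right angles at both ends is called an {\em orthogeodesic}. The lengths of these unoriented arcs, listed with multiplicity, form the {\em orthospectrum} $\Lambda_M$. We write $V_k$ for the volume of the unit $k$-sphere (so $V_0=2$), and put
$$b_n=\frac{V_{n-2}}{(n-1)V_{n-1}},\qquad c_n=2V_{n-2}\,b_n .$$
Bridgeman and Kahn \cite{BK} proved that $\Vol(M)$ is the sum over $\Lambda_M$ of a continuous decreasing function that depends only on $n$. We prove their theorem in the following explicit form.

\begin{theorem}\label{main}
For $n\geq 2$ the formula
\begin{equation}\label{Fn}
F_n(l)=\frac{c_n}{\sinh^{n-2}l}\int_0^{e^{-l}}\left(1-2u\cosh l+u^2\right)^{\frac{n-3}{2}}\log\frac1u\ du
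\end{equation}
defines a continuous, strictly decreasing function $F_n:{\bf R}_+\rightarrow{\bf R}_+$, and every $M$ as above satisfies
$$\Vol(M)=\sum_{l\in\Lambda_M}F_n(l).$$
\end{theorem}

The proof in \cite{BK} decomposes the unit tangent bundle, using ergodicity of the geodesic flow. For $n\geq3$ it gives $F_n$ as a triple integral, whose properties are then obtained by a long calculation. Calegari \cite{Cal} found a shorter derivation of the identity. He starts from the fact that the limit set has measure zero, and integrates over $M$ the solid angles subtended by the lifts of $\partial M$. His summand is a sum of two integrals whose integrands involve volumes of hyperbolic and spherical balls, and he does not address its monotonicity. Masai and McShane \cite{MM} showed that the two summands agree, and evaluated them for $n=3$.

We also begin with Calegari's solid angles, but we write each of them as an integral over the boundary and exchange the order of integration. What remains is the integral of $da\,dz/z$ over a Euclidean half-ball with smaller half-balls removed. Since all half-balls are similar, everything cancels except the scale factors. The same step proves that the limit set has measure zero. The proof of Theorem \ref{main} therefore needs only the standard models of ${\bf H}^n$ and basic integration theory. To our knowledge the resulting entropy formula (Theorem \ref{entropy}) is new, as is \eqref{Fn} for general $n$.

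Formula \eqref{Fn} also gives the second theorem of \cite{BK}, with a linear function $H_n$.

\begin{theorem}\label{vol}
Let $n\geq3$ and $H_n(A)=b_nA$. There is a constant $C_n>0$ such that, for every $M$ as above with boundary area $A$,
$$\Vol(M)\geq H_n(A)\geq C_n\,A^{\frac{n-2}{n-1}}.$$
\end{theorem}

\section{Decomposition via boundary points}

In this section we express $\Vol(M)$ as an integral over $\partial M$. We may assume that $M$ is connected. Its universal cover is then a convex set $\tM={\bf H}^n-\bigcup_i U_i$, where the $U_i$ are countably many disjoint open half-spaces, and $\Gamma=\pi_1(M)$ acts freely on $\tM$. Let $P_i$ be the hyperplane bounding $U_i$, and $D_i$ the open disk of $U_i$ on the sphere at infinity.

We use the hyperboloid model, in which $\cosh d(x,y)=-\langle x,y\rangle$. Let $p_i$ be the unit normal of $P_i$ pointing into $U_i$. The geodesic ray that leaves $\tM$ perpendicularly at $y\in P_i$ ends at the point of $D_i$ represented by the null vector $\xi_y=y+p_i$, and $y\mapsto\xi_y$ is a bijection from $P_i$ to $D_i$. For $x\in{\bf H}^n$ put
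$$z_y(x)=-\frac{1}{\langle x,\xi_y\rangle}.$$
This is the height of $x$ in an upper half-space model with $\xi_y$ at infinity and $y$ at the point $(0,1)\in{\bf R}^{n-1}\times{\bf R}_+$. We call this model the {\em view from $y$}. In it, $P_i$ is the unit hemisphere and $U_i$ is its exterior. The disks $D_j$, $j\neq i$, are therefore disjoint Euclidean balls inside the unit ball $B\subset{\bf R}^{n-1}$, and $U_j$ is the half-ball over $D_j$. Let $\rho_j=\rho_j(y)$ be the radius of $D_j$.

We integrate $z_y(x)^{n-1}$ first in $y$ and then in $x$. Here $dx$ and $dy$ denote hyperbolic volume on $\tM$ and on $\partial\tM$.

\begin{lemma}\label{angle}
For fixed $x$, the map sending $y\in P_i$ to the direction of $\xi_y$ at $x$ has Jacobian $z_y(x)^{n-1}$. Hence $\int_{P_i}z_y(x)^{n-1}dy$ is the solid angle that $D_i$ subtends at $x$.
\end{lemma}

{\bf Proof:} With $z=z_y(x)$, the unit vector at $x$ pointing to $\xi_y$ is $v=z\xi_y-x$. Its derivative along a path $y(t)$ in $P_i$ is $\dot v=\dot z\,\xi_y+z\,\dot y$. As $\xi_y$ is null and orthogonal to $\dot y$, we get $|\dot v|=z|\dot y|$.
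\eproof

\begin{lemma}\label{scale}
Fix $y\in P_i$. If $\bigcup_j D_j$ does not have full measure in the sphere at infinity, then $\int_{\tM}z_y(x)^{n-1}dx=\infty$. If it does, then
$$\sum_{j\neq i}\rho_j^{n-1}=1\qquad\mbox{and}\qquad\int_{\tM}z_y(x)^{n-1}dx=\frac{V_{n-2}}{n-1}\sum_{j\neq i}\rho_j^{n-1}\log\frac1{\rho_j}.$$
\end{lemma}

{\bf Proof:} Write $x=(a,z)$ in the view from $y$, so that $z_y(x)^{n-1}dx=da\,dz/z$. We integrate along vertical lines. Over a point $a\in B$ lying in no $D_j$, the line meets $\tM$ in $0<z\leq\sqrt{1-|a|^2}$, and $\int dz/z$ diverges. This proves the first claim.

Now suppose that the $D_j$, $j\neq i$, fill $B$ up to a null set. Comparing volumes gives $\sum\rho_j^{n-1}=1$. Let $a_j$ be the center of $D_j$, and let $\phi(a)=\log\sqrt{1-|a|^2}$, which is integrable on $B$. Over $a\in D_j$ the line runs in $\tM$ from $P_j$ up to $P_i$, and
\begin{equation}\label{column}
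\int\frac{dz}{z}=\phi(a)-\phi\left(\frac{a-a_j}{\rho_j}\right)+\log\frac1{\rho_j}.
\end{equation}
Integrate over $D_j$ and sum over $j$. The first term gives $\int_B\phi$. The second gives $-\sum\rho_j^{n-1}\int_B\phi=-\int_B\phi$, so the two cancel. The third gives the stated sum, as $B$ has volume $V_{n-2}/(n-1)$.
\eproof

The numbers $\rho_j^{n-1}$ thus form a probability vector, and the last sum in the lemma is $1/(n-1)$ times its entropy. From now on, sums over $j$ omit the hyperplane containing $y$.

\begin{theorem}\label{entropy}
For every $y\in\partial\tM$ we have $\sum_j\rho_j(y)^{n-1}=1$, and
$$\Vol(M)=b_n\int_{\partial M}\sum_j\rho_j(y)^{n-1}\log\frac1{\rho_j(y)}\ dy.$$
\end{theorem}

{\bf Proof:} The positive function $z_y(x)^{n-1}$ is invariant under the diagonal action of $\Gamma$. Integrating it over $(\tM\times\partial\tM)/\Gamma$ in the two possible orders gives
$$\int_{\partial M}\left(\int_{\tM}z_y(x)^{n-1}dx\right)dy=\int_M\left(\int_{\partial\tM}z_y(x)^{n-1}dy\right)dx .$$
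By Lemma \ref{angle} the right side is at most $V_{n-1}\Vol(M)$, with equality if $\bigcup D_j$ has full measure. In particular both sides are finite, so by Lemma \ref{scale} the union does have full measure. The right side therefore equals $V_{n-1}\Vol(M)$, and Lemma \ref{scale} evaluates the left side.
\eproof

This exchange of integrals is an instance of the mass transport principle (see \cite{BS}). That $\bigcup D_j$ has full measure is classical; compare \cite{Ahl}.

\section{Integral formula}

We now sort the terms of Theorem \ref{entropy} by orthogeodesic. Since $\partial M$ has an embedded collar, distinct hyperplanes $P_i,P_j$ are a positive distance apart. They have a unique common perpendicular, which lies in $\tM$ by convexity, and these perpendiculars are exactly the lifts of the orthogeodesics. So oriented orthogeodesics correspond to $\Gamma$-orbits of ordered pairs $(i,j)$ with $i\neq j$. The action on such pairs is free, because an element preserving $P_i$ and $P_j$ fixes the feet of their common perpendicular.

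\begin{lemma}\label{radius}
Suppose that the common perpendicular of $P_i$ and $P_j$ has length $l$ and meets $P_i$ at $o$. If $y\in P_i$ and $r=d(y,o)$, then
$$\frac{1}{\rho_j(y)}=\cosh l+\sinh l\cosh r.$$
\end{lemma}

{\bf Proof:} Call the right side $w$. The perpendicular is $t\mapsto(\cosh t)o-(\sinh t)p_i$, and its tangent at $t=l$ is $p_j=(\sinh l)o-(\cosh l)p_i$. Hence $\langle\xi_y,p_j\rangle=-w$, and so $x_0=\xi_y/w+p_j$ is a point of $P_j$. For $x\in P_j$ we get $1/z_y(x)=-w\langle x,x_0\rangle=w\cosh d(x,x_0)$. The greatest height on the hemisphere $P_j$, which is its radius, is therefore $1/w$.
\eproof

Put $Q_l(u)=1-2u\cosh l+u^2=(e^{-l}-u)(e^l-u)$.

\begin{lemma}\label{unfold}
For every measurable $f:(0,1)\rightarrow[0,\infty)$,
$$\int_{\partial M}\sum_j\rho_j^{n-1}f(\rho_j)\,dy=\sum_{l\in\Lambda_M}\frac{2V_{n-2}}{\sinh^{n-2}l}\int_0^{e^{-l}}Q_l(u)^{\frac{n-3}{2}}f(u)\,du.$$
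\end{lemma}

{\bf Proof:} The left side is an integral over the quotient by $\Gamma$ of the disjoint union of the sets $P_i\times\{j\}$, $i\neq j$. As $\Gamma$ permutes these sets freely, the quotient consists of one whole hyperplane for each oriented orthogeodesic, hence two for each $l\in\Lambda_M$. In polar coordinates about $o$, each of the two contributes
$$V_{n-2}\int_0^\infty u^{n-1}f(u)\sinh^{n-2}r\,dr,\qquad\mbox{where }\ \frac1u=\cosh l+\sinh l\cosh r .$$
Here $u$ decreases from $e^{-l}$ to $0$. We have $\sinh l\sinh r=\sqrt{Q_l(u)}/u$ and $\sinh l\sinh r\,dr=-du/u^2$, so changing the variable to $u$ gives the result.
\eproof

Taking $f(u)=\log(1/u)$ and applying Theorem \ref{entropy}, we obtain
$$\Vol(M)=\sum_{l\in\Lambda_M}F_n(l)$$
with $F_n$ as in \eqref{Fn}. Taking $f=1$ instead, we recover Basmajian's identity \cite{Bas} for the area $A$ of $\partial M$, in the form
\begin{equation}\label{bas}
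A=\sum_{l\in\Lambda_M}\frac{2V_{n-2}}{\sinh^{n-2}l}\int_0^{e^{-l}}Q_l(u)^{\frac{n-3}{2}}du .
\end{equation}
Other common derivations of the two identities are given in \cite{Cal} and \cite{BT}.

\section{Properties of $F_n$}

Part (1) of the next lemma is all that remains of Theorem \ref{main}. Parts (2) and (3) recover the estimates of \cite{BK}, with the constants as corrected by Vlamis and Yarmola \cite{VY}.

\begin{lemma}\label{props}
Let $n\geq2$.
\begin{enumerate}
\item $F_n$ is finite, positive, continuous and strictly decreasing.
\item If $n\geq3$, then $F_n(l)\leq K_n/\sinh^{n-2}l$ and $\lim_{l\rightarrow0^+}l^{n-2}F_n(l)=K_n$, where
$$K_n=\frac{c_n}{n-2}\left(1+\frac12+\cdots+\frac1{n-2}\right).$$
\item $\displaystyle\lim_{l\rightarrow\infty}\frac{e^{(n-1)l}}{l}F_n(l)=\frac{2^{n-1}c_n}{n-1}$.
\end{enumerate}
\end{lemma}

{\bf Proof:} For $l\geq0$ let $G(l)$ be the integral in \eqref{Fn}. Note that $G(0)=\int_0^1(1-u)^{n-3}\log(1/u)\,du$ is finite, even for $n=2$.

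(1) Substitute $u=e^{-t}$ and $s^2=2\cosh t-2\cosh l$. Then $Q_l(u)=e^{-t}s^2$ and $s\,ds=\sinh t\,dt$, so
$$G(l)=\int_0^\infty\frac{t}{\sinh t}\,e^{-(n-1)t/2}\,s^{n-2}\,ds,\qquad\mbox{where }\ \cosh t=\cosh l+\frac{s^2}{2}.$$
For fixed $s$, the number $t$ increases continuously and strictly with $l$, and the integrand is positive and strictly decreasing in $t$. As $G(0)$ is finite, $G$ is finite and strictly decreasing on $[0,\infty)$, and it is continuous there by dominated convergence. The same follows for $F_n(l)=c_nG(l)/\sinh^{n-2}l$ on $(0,\infty)$.

(2) We have just seen that $G(l)$ increases to $G(0)$ as $l\rightarrow0^+$. Integration by parts gives
$$(n-2)\,G(0)=\int_0^1\frac{1-(1-u)^{n-2}}{u}\,du=1+\frac12+\cdots+\frac1{n-2}.$$

(3) Substituting $u=e^{-l}v$ and using dominated convergence, as $l\rightarrow\infty$ we get
$$\frac{e^l}{l}\,G(l)=\int_0^1\left((1-v)(1-e^{-2l}v)\right)^{\frac{n-3}2}\left(1-\frac{\log v}{l}\right)dv\ \longrightarrow\ \frac2{n-1}.$$
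The claim follows since $\sinh l\sim e^l/2$.
\eproof

Theorem \ref{main} is now proved.

\subsection{Comparison with the original summand}
The theorem does not require our $F_n$ to be the function defined in \cite{BK}, but we check that it is.

\begin{lemma}
Let $P_i,P_j$ be any two hyperplanes at distance $l>0$. The unit vectors based between them whose geodesics cross both form a set of volume $V_{n-1}F_n(l)$ in the unit tangent bundle.
\end{lemma}

{\bf Proof:} Lemmas \ref{angle} and \ref{radius} involve only these two hyperplanes, so we may use them here. Half of the vectors point towards $P_i$. The vector at $x$ pointing to $\xi_y$, $y\in P_i$, belongs to the set exactly when $x$ lies over $D_j$ in the view from $y$. By Lemma \ref{angle}, the volume is twice the integral of \eqref{column} over $a\in D_j$ and $y\in P_i$. The last term of \eqref{column} contributes $V_{n-1}F_n(l)$, by the calculation in Lemma \ref{unfold}. The first two terms contribute
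$$2\int_{P_i}\int_{D_j}(\phi(a)-\bar\phi)\,da\,dy,$$
where $\bar\phi$ is the mean of $\phi$ on $B$.

Orthogonal projection $a\mapsto y'\in P_i$ identifies $B$ with the Poincar\'e model of $P_i$ centered at $y$. It carries $D_j$ to a bounded ball $S\subset P_i$ that does not depend on $y$. It turns $(\phi(a)-\bar\phi)\,da$ into $\psi(d(y,y'))\,dy'$ for a fixed function $\psi$, and this density is integrable on $P_i$ with total mass zero. By Fubini's theorem and the symmetry of $d$, the displayed integral equals $2\int_S\int_{P_i}\psi(d(y,y'))\,dy\,dy'=0$.
\eproof

\section{Volume Bounds}

Bridgeman and Kahn obtain their bound by playing a short orthogeodesic against a wide collar of the boundary. A linear bound $\Vol(M)\geq\mbox{const}\cdot A$ had been proved earlier by Miyamoto \cite{Miy} using hypersphere packings, and Belolipetsky and Bridgeman \cite{BB} later made the estimates of \cite{BK} explicit. Here we simply compare the volume and area identities term by term. The constant we obtain is not optimal: for $n=3$ it is $1/4$, while Miyamoto's is $0.2915\ldots$

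\begin{lemma}\label{linear}
If $n\geq3$ and every orthogeodesic of $M$ has length at least $l_0\geq0$, then
$$\Vol(M)\geq b_n(1+l_0)A.$$
\end{lemma}

{\bf Proof:} On $(0,e^{-l})$ the functions $Q_l(u)^{(n-3)/2}$ and $\log(1/u)$ are both non-increasing, so the mean of their product is at least the product of their means (Chebyshev's inequality). The mean of $\log(1/u)$ is $1+l$. Hence $F_n(l)$ is at least $b_n(1+l)$ times the corresponding term of \eqref{bas}. Now sum over $\Lambda_M$.
\eproof

{\bf Proof of Theorem \ref{vol}:} The first inequality is Lemma \ref{linear} with $l_0=0$. By the Kazhdan--Margulis theorem \cite{KaM}, there is a constant $A_n>0$ such that every closed hyperbolic $(n-1)$-manifold has volume at least $A_n$. Thus $A\geq A_n$, and the second inequality holds with $C_n=b_nA_n^{1/(n-1)}$.
\eproof

\section{Examples}

When $n$ is odd, the integrand in \eqref{Fn} is a polynomial times $\log u$. So $F_n(l)=R(e^l)+l\,R^*(e^l)$ for rational functions $R$ and $R^*$. For $n=3$ we have $b_3=1/4$ and $c_3=\pi$, and
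$$F_3(l)=\frac{\pi}{\sinh l}\int_0^{e^{-l}}\log\frac1u\,du=\frac{2\pi(l+1)}{e^{2l}-1}.$$
This is the formula of Masai and McShane \cite{MM}, normalized as in \cite{VY}.

In the same dimension, \eqref{bas} reads $A=\sum8\pi/(e^{2l}-1)$, so every orthogeodesic has length at least $\frac12\log(1+8\pi/A)$. Lemma \ref{linear} then gives
$$\Vol(M)\geq\frac A4\left(1+\frac12\log\left(1+\frac{8\pi}{A}\right)\right).$$
The right side increases with $A$, and $A=-2\pi\chi(\partial M)=-4\pi\chi(M)\geq4\pi$. Hence $\Vol(M)\geq\pi(1+\frac12\log3)>4.86$. The collar argument of \cite{BK} gives $4.079$ (see \cite{BB}), and the sharp value, found by Kojima and Miyamoto \cite{KoM}, is $6.452$.

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, Fundamental polyhedrons and limit point sets of Kleinian groups, {\em Proc. Nat. Acad. Sci. U.S.A.} 55 (1966), 251--254.

\bibitem{Bas} A. Basmajian, The orthogonal spectrum of a hyperbolic manifold, {\em Amer. J. Math.} 115 (1993), 1139--1159.

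\bibitem{BB} M. Belolipetsky and M. Bridgeman, Lower bounds for volumes and orthospectra of hyperbolic manifolds with geodesic boundary, arXiv:2006.12290.

\bibitem{BS} I. Benjamini and O. Schramm, Percolation in the hyperbolic plane, {\em J. Amer. Math. Soc.} 14 (2001), 487--507.

\bibitem{BK} M. Bridgeman and J. Kahn, Hyperbolic volume of manifolds with geodesic boundary and orthospectra, {\em Geom. Funct. Anal.} 20 (2010), 1210--1230; arXiv:1002.1905.

\bibitem{BT} M. Bridgeman and S. P. Tan, Moments of the boundary hitting function for the geodesic flow on a hyperbolic manifold, arXiv:1302.0527.

\bibitem{Cal} D. Calegari, Chimneys, leopard spots and the identities of Basmajian and Bridgeman, {\em Algebr. Geom. Topol.} 10 (2010), 1857--1863.

\bibitem{KaM} D. A. Kazhdan and G. A. Margulis, A proof of Selberg's hypothesis, {\em Mat. Sb.} 75 (1968), 163--168.

\bibitem{KoM} S. Kojima and Y. Miyamoto, The smallest hyperbolic 3-manifolds with totally geodesic boundary, {\em J. Differential Geom.} 34 (1991), 175--192.

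\bibitem{MM} H. Masai and G. McShane, Equidecomposability, volume formulae and orthospectra, {\em Algebr. Geom. Topol.} 13 (2013), 3135--3152.

\bibitem{Miy} Y. Miyamoto, Volumes of hyperbolic manifolds with geodesic boundary, {\em Topology} 33 (1994), 613--629.

\bibitem{VY} N. G. Vlamis and A. Yarmola, The Bridgeman--Kahn identity for hyperbolic manifolds with cusped boundary, {\em Geom. Dedicata} 194 (2018), 81--97.

\end{thebibliography}

\end{document}
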